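\documentclass[a4paper,11pt]{article}
\usepackage{natbib,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{Approval voting on several issues:\\ The agreement proportion of box societies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each voter approves a rectangle of platforms in the plane, and that among any three voters some two approve a common platform. We show that some platform is approved by at least $3/8$ of the voters. The bound matches an example of Hegde and answers a question of Berg, Norine, Su, Thomas, and Wollan. More generally, suppose that among any $m$ voters some $k$ agree. The share of a large electorate that is sure to agree was known for $m\le 2k-2$. We determine it for $2k-1\le m\le 3k-3$, where it takes just the values $1/2$, $2/5$, and $3/8$. For boxes in dimension~$d$, we find exactly when a share of one half is assured, and we improve the known guarantee for $(k,m)=(2,3)$ by a factor of order $\log d$.

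\emph{Journal of Economic Literature} Classifications: D71, D72, C65.
\end{abstract}

\section{Introduction}

\subsection{Agreement on a single issue}

Under \emph{approval voting}, each voter names the platforms she finds acceptable. \citet{berg10} ask how much agreement in the whole electorate is forced by agreement within its small groups. They call a society \emph{$(k,m)$-agreeable} if any $m$ voters include $k$ who approve a common platform. The \emph{agreement proportion} of a society is the largest share of its voters who approve one platform.

For a single issue, the platforms form a line and the approval sets are intervals. Berg et al.\ solve this case completely. In particular, a $(2,3)$-agreeable society then has agreement proportion at least $1/2$. Their general result rests on the perfection of interval graphs.\footnote{\citet{hardin10} treats platforms arranged on a circle. \citet{su-z19} study the number of platforms needed to satisfy every voter.}

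\subsection{Agreement on several issues}

Suppose now that there are $d$ issues, and that a voter approves a platform when it lies in her acceptable interval on each of them. Her approval set is a \emph{box} in $\R^d$. Intersection graphs of boxes need not be perfect. The fractional Helly theorem for convex sets \citep{kalai84} gives no bound when $k\le d$.

Berg et al.\ solve the problem for boxes when $m\le 2k-2$ (Theorem~\ref{known} below). In their concluding section they pose the remaining cases, and they single out $d=2$, $k=2$, $m=3$ as the smallest. For that case they report an example, due to Hegde, with agreement proportion $3/8$.

Two lines of work give lower bounds. First, \citet{abrahams10} prove that every $(2,3)$-agreeable society of $d$-dimensional boxes has agreement proportion at least $1/(2d)$. Second, boxes of which no three are pairwise disjoint can all be pierced by $d+1$ points \citep{fonderflaass-k93}, which gives the better bound $1/(d+1)$.\footnote{See \citet{tomon23} for the history of the piercing problem and \citet{rao26} for recent bounds. Those two papers fix the dimension and let the number of pairwise disjoint boxes grow.} These results place the answer for two issues between $1/3$ and $3/8$.

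\subsection{Camps and corners}

Our arguments balance two sources of agreement. On each issue we mark two \emph{poles}, and every voter accepts at least one of them. The voters who reject a given pole form a \emph{camp}. They all disagree with one extreme voter, so they must agree with one another. A \emph{corner} is a platform that takes a pole on every issue.

A voter who rejects many poles belongs to many camps, and a voter who rejects few approves many corners. Either way she belongs to many groups that agree.

\subsection{Overview of the results}

\emph{The first main result}, Theorem~\ref{three-eighths}, answers the question singled out by Berg et al. Every $(2,3)$-agreeable society on two issues has a list of eight platforms of which each voter approves at least three. Hence Hegde's example is optimal. The theorem gives the exact minimum for every number of voters.

\emph{The second main result}, Theorem~\ref{plane}, treats large societies on two issues for all $k$ and $m$ with $2k-1\le m\le 3k-3$. The guaranteed share is a step function of $m/(k-1)$, with jumps at $5/2$ and $8/3$.

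\emph{The remaining results} concern any number $d\ge2$ of issues. Theorem~\ref{half} finds the exact range of $(k,m)$ in which half of a large society must agree. Theorem~\ref{log} replaces the bound $1/(d+1)$ by a strictly larger one, which is asymptotic to $(\log_2 d)/(2d)$. We do not determine the exact value for $(k,m)=(2,3)$ when $d\ge3$, or the values for $m\ge 3k-2$.

\section{Preliminaries}

\subsection{Framework}

A \textbf{box} in $\R^d$ is a product of $d$ nonempty compact intervals. A \textbf{$d$-box society} consists of a finite set $V$ of \textbf{voters} and a box $B_v=I_v^1\times\dots\times I_v^d$ for each $v\in V$. Different voters may have the same box. We write $n=\#V$. Points of $\R^d$ are \textbf{platforms}, and $v$ \textbf{approves} those in $B_v$.

For $U\subseteq V$, the \textbf{agreement number} $a(U)$ is the largest number of voters in $U$ who approve a common platform. Clearly $a$ is monotone and subadditive:
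\begin{equation}\label{subadd}
a(U)\le a(U\cup U')\le a(U)+a(U').
\end{equation}

Let $2\le k\le m$. The society is \textbf{$(k,m)$-agreeable} if $n\ge m$ and $a(U)\ge k$ for every set $U$ of $m$ voters. By monotonicity, \emph{such a society has no set $U$ with $\#U\ge m$ and $a(U)\le k-1$}. Let $A_d(k,m;n)$ be the least value of $a(V)$ over all $(k,m)$-agreeable $d$-box societies with $n$ voters. The \textbf{guaranteed share} is
\[
\gamma_d(k,m)=\liminf_{n\to\infty}\frac{A_d(k,m;n)}{n}.
\]
The proofs below show that the limit exists whenever we determine its value.

Two voters \textbf{disagree} if their boxes are disjoint. The \textbf{disagreement graph} has vertex set $V$ and an edge for each such pair. Edges, triangles, and cycles always refer to this graph. A set of voters is \textbf{compatible} if it contains no edge. A society is \textbf{agreeable} if it contains no triangle. For $n\ge3$, this is the same as being $(2,3)$-agreeable.

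\subsection{Some facts about boxes}

The first lemma is the familiar Helly property of boxes.

\begin{lemma}\label{helly}
A set of voters approves a common platform if and only if it is compatible.
\end{lemma}

\begin{proof}
Necessity is clear. Let $U$ be compatible and nonempty. On each issue, no left endpoint of a voter in $U$ exceeds a right endpoint of a voter in $U$. So the platform whose coordinates are the largest left endpoints lies in every $B_v$ with $v\in U$.
\end{proof}

Thus $a(U)$ is the largest size of a compatible subset of $U$. In particular, an edge has agreement number~$1$, and the voters of a cycle of length $2j+1$ have agreement number at most~$j$. Counting memberships gives the following.

\begin{lemma}\label{count}
Suppose that there is a list of $q$ compatible sets such that each voter in $U$ belongs to at least $p$ of them. Then $a(U)\ge (p/q)\,\#U$.
\end{lemma}

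The next lemma supplies our upper bounds on the guaranteed share.

\begin{lemma}\label{replica}
Suppose that a $d$-box society has $q$ voters and agreement number $p$, and has a list of $q$ compatible sets such that each voter belongs to $p$ of them. If $m>(q/p)(k-1)$, then $A_d(k,m;n)\le p\lceil n/q\rceil$ for all $n\ge m$. Hence $\gamma_d(k,m)\le p/q$.
\end{lemma}

\begin{proof}
Take $\lceil n/q\rceil$ copies of each voter and keep $n$ of these copies. By \eqref{subadd}, the agreement number is at most $p\lceil n/q\rceil$. The copies of the members of a compatible set form a compatible set. So, by Lemma~\ref{count}, any $m$ voters have agreement number at least $pm/q>k-1$.
\end{proof}

\subsection{The known result for strong agreement}

When $m\le 2k-2$, all but a bounded number of voters agree.

\begin{theorem}[\citealp{berg10}]\label{known}
If $2\le k\le m\le 2k-2$ and $n\ge m$, then $A_d(k,m;n)=n-m+k$. In particular, $\gamma_d(k,m)=1$.
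\end{theorem}

If $m\ge 2k-1$, then Lemma~\ref{replica}, applied to two voters who disagree, gives
\begin{equation}\label{atmosthalf}
\gamma_d(k,m)\le 1/2.
\end{equation}

\section{Two kinds of compatible sets}

In this section we consider an agreeable $d$-box society with at least one voter. We define its camps and corners, and then describe them for two issues.

\begin{definition}
For issue $i$, let $r_i$ be the smallest right endpoint and $\ell_i$ the largest left endpoint of the intervals $I_v^i$. The \textbf{poles} of the issue are $p_i^-=r_i$ and $p_i^+=\max\{r_i,\ell_i\}$. Its \textbf{camps} are
\[
K_i^-=\{v: p_i^+\notin I_v^i\},\qquad K_i^+=\{v: p_i^-\notin I_v^i\}.
\]
For $\sigma\in\{-,+\}^d$, the \textbf{corner} $p^\sigma$ is the platform $(p_1^{\sigma_1},\dots,p_d^{\sigma_d})$.
\end{definition}

If the poles of issue $i$ coincide, then every $I_v^i$ contains them and both camps are empty. If they differ, we fix a voter $e_i^-$ whose interval ends at $p_i^-$ and a voter $e_i^+$ whose interval begins at $p_i^+$. We call these voters the \textbf{extremists} of the issue. They disagree with each other, and $e_i^-\in K_i^-$ and $e_i^+\in K_i^+$.\footnote{\citet{berg10} use the two poles to prove the bound $1/2$ for one issue. \citet{abrahams10} use the observation that the voters who disagree with a given voter are compatible.}

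\begin{lemma}\label{camps}
For each issue $i$ with distinct poles, the following statements are true:\\
\textup{(i)} $e_i^-$ disagrees with every member of $K_i^+$, and $e_i^+$ with every member of $K_i^-$;\\
\textup{(ii)} $K_i^-\cap K_i^+=\emptyset$;\\
\textup{(iii)} both camps are compatible.
\end{lemma}

\begin{proof}
Every $I_v^i$ has its right endpoint at or above $p_i^-$. So an interval that misses $p_i^-$ lies entirely above it, and is disjoint from the interval of $e_i^-$. The argument for $p_i^+$ is symmetric. This proves~(i).

A voter in both camps would form a triangle with the two extremists, which proves~(ii). Two disagreeing members of one camp would form a triangle with the extremist of the other camp, which proves~(iii).
\end{proof}

The \textbf{type} of a voter $v$ is the vector $s(v)\in\{-,0,+\}^d$ whose $i$th entry is $-$ if $v\in K_i^-$, is $+$ if $v\in K_i^+$, and is $0$ otherwise. It is well defined by Lemma~\ref{camps}(ii). A voter with a nonzero entry accepts exactly the pole of that sign, and a voter with entry $0$ accepts both poles. This gives:

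\begin{lemma}\label{corners}
A voter $v$ approves $p^\sigma$ if and only if $\sigma_i=s_i(v)$ whenever $s_i(v)\ne0$.
\end{lemma}

Call $v$ \textbf{central} if $s(v)$ is the zero vector. A central voter approves every corner, and every voter approves some corner. Hence central voters disagree with nobody.

For $d=2$, we name the other eight types after the points of the compass:
\[
\begin{array}{lll}
NW=(-,+), & N=(0,+), & NE=(+,+),\\
W=(-,0), & & E=(+,0),\\
SW=(-,-), & S=(0,-), & SE=(+,-).
\end{array}
\]
The types $N,E,S,W$ are \textbf{cardinal}, and the other four are \textbf{diagonal}. Label the eight types cyclically by the integers modulo~$8$. The \textbf{sector} $T_j$ consists of the voters of types $j-1$, $j$, and $j+1$, together with the central voters.

\begin{lemma}\label{sectors}
For $d=2$, every sector is compatible.
\end{lemma}

\begin{proof}
If $j$ is cardinal, then $T_j$ is a camp together with the central voters. If $j$ is diagonal, then $T_j$ is the set of voters who approve the corresponding corner, by Lemma~\ref{corners}.
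\end{proof}

The following society has one voter of each compass type.\footnote{The value $3/8$ is due to Hegde, as reported by \citet{berg10}. \citet{abrahams10} draw two societies that attain it. We give coordinates to keep the paper self-contained.}

\begin{example}\label{eight}
Take the eight boxes
\[
\begin{array}{llll}
W:&[0,1]\times[0,7],\qquad & SW:&[0,3]\times[0,5],\\
E:&[6,7]\times[0,7], & NE:&[4,7]\times[2,7],\\
S:&[0,7]\times[0,1], & SE:&[2,7]\times[0,3],\\
N:&[0,7]\times[6,7], & NW:&[0,5]\times[4,7].
\end{array}
\]
The first issue separates the pairs
\[
\{W,E\},\ \{W,NE\},\ \{W,SE\},\ \{E,NW\},\ \{E,SW\},\ \{SW,NE\}.
\]
The second issue separates the pairs
\[
\{S,N\},\ \{S,NE\},\ \{S,NW\},\ \{N,SE\},\ \{N,SW\},\ \{SE,NW\}.
\]
So two voters disagree exactly when their labels differ by $3$, $4$, or $5$ modulo~$8$. The voters who disagree with $j$ are $j+3$, $j+4$, and $j+5$, and these are compatible. Hence the society is agreeable.

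A compatible set containing $j$ lies within $\{j-2,\dots,j+2\}$. It contains at most one of $j-2$ and $j+1$, and at most one of $j-1$ and $j+2$. Hence the agreement number is~$3$. Finally, $W,SE,N,SW,E$ is a cycle of length five.
\end{example}

\section{The guaranteed share}

\subsection{The results for two issues}

We begin with the question of Berg et al.

\begin{theorem}\label{three-eighths}
Every agreeable $2$-box society has a list of eight platforms such that each voter approves at least three entries of the list. Moreover,
\[
A_2(2,3;n)=\lceil 3n/8\rceil\qquad\text{for all } n\ge3.
\]
Thus the least agreement proportion of a $(2,3)$-agreeable $2$-box society is $3/8$.
\end{theorem}

\begin{proof}
By Lemmas \ref{helly} and~\ref{sectors}, each of the eight sectors approves a common platform. Every voter belongs to at least three sectors. This proves the first assertion, and Lemma~\ref{count} gives $a(V)\ge 3n/8$.

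For the reverse inequality, let $b=\lceil 3n/8\rceil$ and write $b=3p+s$ with $s\in\{0,1,2\}$. Take $p$ copies of the society in Example~\ref{eight}. If $s=1$, add a copy of one of its edges. If $s=2$, add a copy of its five-cycle. Copying voters creates no triangle, so the resulting society is agreeable. It has $\lfloor 8b/3\rfloor\ge n$ voters, and its agreement number is at most $b$ by~\eqref{subadd}. Keep any $n$ of its voters.
\end{proof}

\begin{remark}
Suppose that the agreement proportion is exactly $3/8$. Equality in the count forces every sector to have $3n/8$ members, and it leaves no central voter. Comparing $T_{j+1}$ with $T_{j+2}$ shows that types $j$ and $j+3$ are equally frequent. Since $3$ is prime to $8$, all eight types are equally frequent.
\end{remark}

For general $(k,m)$, we need to know what makes a proportion below $2/5$ possible. An \textbf{octet} is a set of eight voters that has agreement number at most~$3$ and contains a five-cycle.

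\begin{lemma}\label{gap}
An agreeable $2$-box society that contains no octet satisfies $a(V)\ge 2n/5$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. By Lemma~\ref{count}, it suffices to find either an octet or five compatible sets that cover each voter at least twice.

\emph{Case}~(a): \emph{some compass type does not occur.} Rotate the labels so that the missing type is~$0$. The sectors $T_2,T_3,T_5,T_6,T_0$ contain the types
\[
\{1,2,3\},\quad\{2,3,4\},\quad\{4,5,6\},\quad\{5,6,7\},\quad\{7,0,1\},
\]
as well as the central voters. They cover each voter at least twice.

\emph{Case}~(b): \emph{the set $D$ of all voters of diagonal type is compatible.} Consider the four sectors $T_j$ with $j$ diagonal. They cover each voter of cardinal type twice, each member of $D$ once, and each central voter four times. Take $D$ as the fifth set.

\emph{Case}~(c): \emph{all eight compass types occur, and two members of $D$ disagree.} All four camps are nonempty, so the four extremists are defined.

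We claim that each extremist has cardinal type. Consider $e_1^-$, whose type is $NW$, $W$, or $SW$. By Lemma~\ref{camps}(i), she disagrees with all voters of types $NE$ and $SE$, and both types occur. If her type were $NW$, she would share the camp $K_2^+$ with a voter of type $NE$. If it were $SW$, she would share $K_2^-$ with a voter of type $SE$. Either contradicts Lemma~\ref{camps}(iii), so her type is~$W$. In the same way, $e_1^+$, $e_2^-$, and $e_2^+$ have types $E$, $S$, and~$N$.

The two disagreeing members of $D$ have different types, since camps are compatible. So we can choose four voters, one of each diagonal type, who include these two. Let $O$ consist of the four chosen voters and the four extremists. Each extremist disagrees with the two chosen voters in the camp opposite to hers.

Let $U\subseteq O$ be compatible. It contains at most one extremist of each issue.
\begin{itemize}
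\item If $U$ contains no extremist, then $\#U\le3$, because two of the four chosen voters disagree.
\item If $U$ contains one extremist, then two of the chosen voters are excluded, so $\#U\le3$.
\item If $U$ contains two extremists, then they belong to different issues. Three of the chosen voters are excluded, so $\#U\le3$.
\end{itemize}
Hence $a(O)\le3$. By Lemma~\ref{camps}(i), the members of $O$ of types $W,SE,N,SW,E$ form a cycle in this order. So $O$ is an octet.
\end{proof}

We can now state the second main result.

\begin{theorem}\label{plane}
Let $k\ge2$ and $2k-1\le m\le 3k-3$. Then
\[
\gamma_2(k,m)=
\begin{cases}
1/2 & \text{if }\ 2<m/(k-1)\le 5/2,\\
2/5 & \text{if }\ 5/2<m/(k-1)\le 8/3,\\
3/8 & \text{if }\ 8/3<m/(k-1)\le 3.
\end{cases}
\]
Every $(k,m)$-agreeable $2$-box society satisfies $a(V)\ge\gamma_2(k,m)\,(n-11k)$.
\end{theorem}

\begin{proof}
The first case, including the explicit bound, is the case $d=2$ of Theorem~\ref{half} below, whose proof does not use the present theorem. We treat the other two. Write $j=k-1$.

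\emph{Step}~1: \emph{upper bounds.} If $m>8j/3$, apply Lemma~\ref{replica} to Example~\ref{eight} and its eight triples of consecutive voters. This gives $\gamma_2(k,m)\le3/8$.

The five-cycle $W,SE,N,SW,E$ of that example has no chord. Its agreement number is $2$, and its five nonadjacent pairs cover each of its voters twice. So Lemma~\ref{replica} gives $\gamma_2(k,m)\le2/5$ if $m>5j/2$.

\emph{Step}~2: \emph{removing triangles.} Consider a $(k,m)$-agreeable society with $m\le3j$. The union of $j$ vertex-disjoint triangles would have $3j\ge m$ voters and agreement number at most~$j$, which is impossible. So a maximal family of vertex-disjoint triangles has fewer than $j$ members. Deleting their voters leaves an agreeable society $V'$ with at least $n-3j$ voters. By Theorem~\ref{three-eighths},
\[
a(V)\ge a(V')\ge\tfrac38(n-3j).
\]
This settles the third case.

\emph{Step}~3: \emph{removing octets.} Suppose in addition that $m\le 8j/3$. We show that $V'$ does not contain $j$ vertex-disjoint octets.

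Suppose it does, and write $j=3p+s$ with $s\in\{0,1,2\}$. Take $p$ of the octets. If $s>0$, then $p<j$, so a further octet is available. From it take an edge if $s=1$, and a five-cycle if $s=2$. The voters taken number $\lfloor 8j/3\rfloor\ge m$, and their agreement number is at most $3p+s=j$. This is impossible.

Delete a maximal family of vertex-disjoint octets from $V'$. At least $n-11j$ voters remain, and they contain neither a triangle nor an octet. By Lemma~\ref{gap}, $a(V)\ge\frac25(n-11j)$. This settles the second case.
\end{proof}

\begin{example}
Suppose that a large society votes on two issues, and that among any $m$ voters some seven agree. The guaranteed share is $1$ for $7\le m\le12$ by Theorem~\ref{known}. By Theorem~\ref{plane}, it is $1/2$ for $13\le m\le15$, it is $2/5$ for $m=16$, and it is $3/8$ for $m=17$ and $m=18$.
\end{example}

\subsection{The results for many issues}

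\subsubsection{Odd cycles of disagreement}

Throughout this subsection, $d\ge2$ and $h=\lfloor(3d-1)/2\rfloor$. Thus $2h+1$ is the largest odd number not exceeding $3d$, and $h\ge2$.

The following lemma is known. It is a form of the theorem of \citet{danzer-g82} on piercing boxes with two points; see also \citet{cozzens-r83} on the complements of cycles. We include a proof.

\begin{lemma}\label{cycles}
\textup{(i)} If a $d$-box society contains an odd cycle, then it contains one of length at most $2h+1$.\\
\textup{(ii)} There is a $d$-box society whose disagreement graph is a cycle of length $2h+1$.
\end{lemma}

\begin{proof}
(i) Take a shortest odd cycle, of length~$g$. It has no chord. Since $2h+1\ge5$, we may assume $g\ge7$. Number its edges cyclically modulo~$g$.

Suppose that one issue separates the edges $xy$ and $zw$, with the interval of $x$ below that of $y$, and the interval of $z$ below that of $w$. We may assume that the interval of $x$ ends no later than that of $z$. Then $x$ disagrees with $w$. Since the cycle has no chord, the two edges are at cyclic distance at most~$2$.

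Now let an issue separate edge number $c$. Any other edge that it separates is among $c\pm1$ and $c\pm2$. Because $g\ge7$, it separates at most one of $c-2$ and $c+1$, and at most one of $c-1$ and $c+2$. So each issue separates at most three edges. Every edge is separated by some issue, and therefore $g\le3d$.

(ii) Let the voters be the integers modulo $2h+1$. On issue $i$, give the voters $3i$, $3i+1$, $3i+2$, $3i+3$ the intervals $[0,3]$, $[4,5]$, $[0,1]$, $[2,5]$ in this order. Give every other voter $[0,5]$. The issue separates exactly the three consecutive pairs among these four voters. Since $3d\ge2h+1$, every consecutive pair is separated by some issue.
\end{proof}

\subsubsection{When half of the voters must agree}

\begin{theorem}\label{half}
Let $k\ge2$ and $m\ge2k-1$. The following statements are equivalent:\\
\textup{(i)} $m\le(2+1/h)(k-1)$;\\
\textup{(ii)} every $(k,m)$-agreeable $d$-box society has two platforms such that all but at most $(2h+1)(k-2)$ voters approve one of them;\\
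\textup{(iii)} $\gamma_d(k,m)=1/2$.
\end{theorem}

\begin{proof}
Write $j=k-1$.

(i)$\Rightarrow$(ii). Call an odd cycle \emph{short} if its length is at most $2h+1$. Suppose that the society contains $j$ vertex-disjoint short cycles, of lengths $2b_1+1,\dots,2b_j+1$. Then $1\le b_i\le h$ for all~$i$.

Let $p\in\{0,\dots,j\}$ be the largest index with $b_1+\dots+b_p\le j$, and let $s=j-(b_1+\dots+b_p)$. We have $p\ge\lfloor j/h\rfloor$. If $s>0$, then $p<j$ and $s<b_{p+1}$, so cycle $p+1$ contains $s$ vertex-disjoint edges. Let $U$ consist of the voters of the first $p$ cycles and of these $s$ edges. By \eqref{subadd} and~(i),
\[
a(U)\le b_1+\dots+b_p+s=j,\qquad \#U=2j+p\ge 2j+\lfloor j/h\rfloor\ge m.
\]
This is impossible.

So a maximal family of vertex-disjoint short cycles has at most $j-1=k-2$ members. Delete their voters. By Lemma~\ref{cycles}(i), the remaining voters contain no odd cycle. They therefore split into two compatible sets, and Lemma~\ref{helly} gives the two platforms.

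(ii)$\Rightarrow$(iii). One of the two platforms is approved by at least $\frac12\bigl(n-(2h+1)(k-2)\bigr)$ voters. Combine this with~\eqref{atmosthalf}.

(iii)$\Rightarrow$(i). Suppose that $m>(2+1/h)j$. The society in Lemma~\ref{cycles}(ii) has $2h+1$ voters and agreement number~$h$. The $2h+1$ rotations of a compatible set of size $h$ cover each voter $h$ times. By Lemma~\ref{replica}, $\gamma_d(k,m)\le h/(2h+1)<1/2$.
\end{proof}

\subsubsection{A logarithmic gain for agreeable societies}

Finally, we extend the count of camps and corners to every dimension.

\begin{theorem}\label{log}
Every agreeable $d$-box society satisfies $a(V)\ge c_d\,n$, where
\[
c_d=\max_{r=0,1,2,\dots}\ \frac{r+2}{2d+2^{r+1}}=(1+o(1))\,\frac{\log_2 d}{2d}\qquad(d\to\infty).
\]
Moreover, $\gamma_d(k,m)\ge c_d$ whenever $2\le k\le m\le 3k-3$.
\end{theorem}

\begin{proof}
Let $t(v)$ be the number of nonzero entries in the type of $v$. Then $v$ belongs to exactly $t(v)$ of the $2d$ camps. Each camp is compatible, so
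\begin{equation}\label{campsum}
\sum_{v\in V}t(v)\le 2d\,a(V).
\end{equation}
By Lemma~\ref{corners}, $v$ approves $p^\sigma$ for exactly $2^{d-t(v)}$ of the $2^d$ sign vectors~$\sigma$. Averaging over $\sigma$ gives
\begin{equation}\label{cornersum}
\sum_{v\in V}2^{-t(v)}\le a(V).
\end{equation}
Every integer $z$ satisfies $2^z\ge1+z$. Taking $z=r+1-t(v)$, we obtain
\[
t(v)+2^{r+1}2^{-t(v)}\ge r+2.
\]
Sum this over $v$ and use \eqref{campsum} and~\eqref{cornersum}. The result is $(2d+2^{r+1})\,a(V)\ge(r+2)\,n$, which proves the bound.

For the asymptotic value, the choice $r=\lfloor\log_2d-\log_2\log_2d\rfloor$ gives $c_d\ge(1-o(1))(\log_2d)/(2d)$. Conversely, each term in the maximum is at most $(\log_2d+2)/(2d)$. This is clear for $r\le\log_2d$. For larger $r$ it follows because $(r+2)/2^{r+1}$ is decreasing in~$r$.

If the society is $(k,m)$-agreeable with $m\le3k-3$, then Step~2 in the proof of Theorem~\ref{plane} applies in any dimension. It shows that deleting fewer than $3k$ voters leaves an agreeable society. Hence $a(V)\ge c_d\,(n-3k)$.
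\end{proof}

\begin{remark}
The term $r=0$ is the earlier bound $1/(d+1)$. The term $r=1$ is $3/(2d+4)$, which is larger for every $d\ge2$. We have $c_2=3/8$, $c_3=3/10$, and $c_4=1/4$. Theorem~\ref{three-eighths} shows that $c_2$ is best possible. Whether $3/10$ is best possible for three issues remains open.
\end{remark}

\end{document}
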